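\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\title{The Range of the Deformation Complex\\ of Operad Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Gc}{\mathfrak{c}}
\newcommand{\Ge}{\mathfrak{e}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Gh}{\mathfrak{h}}
\newcommand{\Gl}{\mathfrak{l}}
\newcommand{\Gm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Lie}{\mathrm{Lie}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremheaderfont{\scshape}
\theorembodyfont{\itshape}
\theoremstyle{change}
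\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pp}[Tm]{Proposition}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newtheorem{Rm}[Tm]{Remark}
\newenvironment{Pf}{\noindent{\scshape Proof}\ }{\hspace*{\fill}{\scshape QED}\par\medskip}
\begin{document}
\maketitle

\section{Introduction}

\subsection{Abstract}

Van der Laan attached an $L_\infty$-algebra $L(f)$ to every map $f:Q\to P$ of dg operads with 1-reduced source, and showed that up to quasi isomorphism it depends on $f$ only. We determine exactly which $L_\infty$-algebras arise. For maps that are not null homotopic, they are the twists of positively weight graded dg Lie algebras by Maurer-Cartan elements that are not gauge trivial. Every complete $L_\infty$-algebra is of this form after adding an abelian line. For null homotopic maps the analogous statement is false, and we give the correct criterion. When the unary operations of $P$ are added to $L(f)$, all restrictions disappear: the construction then identifies a localization of the category of operads under $L_\infty$ with the homotopy category of all dg Lie algebras.

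\subsection{Motivation}

The main theorem of van der Laan \cite{vdL} makes $L(f)$ an invariant of $f$. The construction has since been extended to properads by Merkulov and Vallette \cite{MV}. Its homotopy invariance and its geometric meaning were studied by Dolgushev and Willwacher \cite{DW} and by Yalin \cite{Ya}. Recent work includes that of Harpaz and Hoang \cite{HH} on the cotangent complex, and that of Verstraete \cite{Ve} in positive characteristic.

These results lead from operads to Lie algebras. One would like to know whether the theorem has a converse, or whether deformation complexes are special among $L_\infty$-algebras. The closest results we know concern natural operations, following questions of Markl \cite{Ma}. Dotsenko and Khoroshkin \cite{DK} showed that, up to homotopy, the convolution pre-Lie product induces only Lie operations on $L(f)$; see also Willwacher \cite{Wi}. This does not say which Lie algebras occur, and not all of them do.

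There is one evident constraint. The algebra $L(f)$ is a twist of the completion of a dg Lie algebra graded by positive weights, the weight being the arity minus one. We call such a graded Lie algebra a \emph{cone}, and the twist its \emph{germ} at a point. The points gauge equivalent to the vertex $0$ correspond to null homotopic maps. We call all other points, and all other maps, \emph{essential}. Our results are the following.
\begin{enumerate}
\item Away from the vertex there is no other constraint. The deformation complexes of essential maps are exactly the germs of cones at essential points. The correspondence is an equivalence of homotopy theories, and the single source $Q=L_\infty$ suffices (Theorem \ref{Tm:main}).
\item At the vertex there is another constraint. Exactly those germs occur that come from a pre-Lie product whose braces vanish beyond the arity (Theorem \ref{Tm:null}). This includes all cones with bounded weights, but not all cones.
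\item Let $L^+(f)$ be the extension of $L(f)$ by $P(1)$. Then $L^+$ is an equivalence from operads under $L_\infty$, taken up to isomorphism on the cohomology of $L^+$, to all dg Lie algebras, taken up to quasi isomorphism (Theorem \ref{Tm:plus}).
\end{enumerate}
No boundedness or finiteness assumption is needed.

\subsection{Plan of the Paper}

Section 2 fixes notation and states the results we quote. Section 3 builds an operad from a cone and shows that this does not change the germs away from the vertex; this is the central argument. Section 4 collects three independent constructions. Section 5 proves the theorems above and gives consequences and examples.

\subsection{Acknowledgements}

Several ideas are borrowed. Section 3 uses the main twisting theorem of \cite{DK}, and the homotopy in Lemma \ref{Lm:erase} is modelled on the classical shuffle product of bar constructions. Our Euler class is an analogue of Kaledin's formality class \cite{Ka}. The vanishing of long braces in an operad was noted by Foissy \cite{Fo} and by Burgunder, Delcroix-Oger and Manchon \cite{BDM}. The extra structure present at the trivial map is studied by Calaque, Campos and Nuiten \cite{CCN}. Proposition \ref{Pp:rees} is a Rees construction, and the product in Corollary \ref{Cr:bounded} goes back to Scheuneman \cite{Sc}. For semidirect product operads see Salvatore and Wahl \cite{SW}. Lemma \ref{Lm:prim} is closely related to the computations of natural operations in \cite{Ma,Wi}, and to the operadic description of the cobar complex of a bialgebra in Menichi \cite{Me}.

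\section{Operads and Cones}

This section contains definitions and standard facts. Our general reference is Loday and Vallette \cite{LV}.

\subsection{Conventions}

The ground field $k$ has characteristic 0. Complexes are $\mathbb Z$-graded, with differential of degree $+1$. Products and limits are taken degree by degree. The symbol $s$ raises degrees by one, and $\pm$ is the Koszul sign. We write $\simeq$ for quasi isomorphism of $L_\infty$-algebras, and $\Ge$ for the abelian Lie algebra spanned by one element of degree 1. A (co)operad is \textbf{1-reduced} if it is $0$ in arity 0 and $k$ in arity 1. The operadic bar and cobar constructions are $B$ and $\Omega$.

A filtered map is a quasi isomorphism if its associated graded map is one. We use this for complete filtrations $X=F^0\supset F^1\supset\cdots$ and for exhaustive filtrations $0=F_{-1}\subset F_0\subset\cdots$.

For an $L_\infty$-algebra $\Gg$, let $C(\Gg)=k\oplus\bar C(\Gg)$ be its Chevalley-Eilenberg coalgebra. Let $\cL(\Gg)$ be the free Lie algebra on $s\bar C(\Gg)$, with the cobar differential. There is a natural $L_\infty$ quasi isomorphism $\Gg\to\cL(\Gg)$, and every $L_\infty$-map from $\Gg$ to a dg Lie algebra factors through it by a strict map \cite[Section 11.4]{LV}. For a dg Lie algebra this gives the counit $\cL(\Gg)\to\Gg$, a quasi isomorphism.

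Consider a functor between categories with weak equivalences that preserves them. We call it a \textbf{homotopy equivalence} if there is such a functor in the other direction, with both composites joined to the identity by zigzags of natural weak equivalences. It then induces an equivalence of the localized categories.

\subsection{Pre-Lie Algebras and Trees}

A pre-Lie product satisfies $(a\circ b)\circ c-(-1)^{|b||c|}(a\circ c)\circ b=a\circ[b,c]$, where the bracket is the graded commutator. Its \textbf{braces} are defined by $a\{\}=a$ and
\begin{equation}\label{eq:brace}
a\{b_1,\dots,b_m,b\}=a\{b_1,\dots,b_m\}\circ b-\sum_i\pm a\{b_1,\dots,b_i\circ b,\dots,b_m\}.
\end{equation}
They are graded symmetric in the $b_i$ (Oudom and Guin \cite{OG}).

The free pre-Lie algebra on $W$ is spanned by rooted trees with vertices labelled by $W$ (Chapoton and Livernet \cite{CL}). We draw the root at the bottom. The product $T\circ T'$ is the sum of all graftings of the root of $T'$ on a vertex of $T$. The brace $y\{T_1,\dots,T_m\}$ is the tree with root $y$ and branches $T_i$.

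Consider the free pre-Lie algebra on $y_1,\dots,y_r$ of degree 0 and $b$ of degree 1. Let $d$ be the derivation with $db=-b\circ b$ and $dy_i=-[b,y_i]$. Let $\Tw(r)$ be the part that is multilinear in $y_1,\dots,y_r$, with differential $d+[b,-]$. Its degree is the number of vertices labelled $b$.

\begin{Tm}[Dotsenko and Khoroshkin {\cite[Theorem 5.1]{DK}}]\label{Tm:DK}
For every $r\geq0$ the inclusion $\Lie(r)\to\Tw(r)$ is a quasi isomorphism. Here $\Lie(0)=0$.
\end{Tm}

\subsection{Cones}

\begin{Df}
A \textbf{cone} is a dg Lie algebra $\Gc=\bigoplus_{w\geq1}\Gc_w$ with $d\Gc_w\subset\Gc_w$ and $[\Gc_v,\Gc_w]\subset\Gc_{v+w}$. Put $\hat\Gc=\prod_w\Gc_w$. A \textbf{point} is an element $\alpha\in\hat\Gc$ of degree 1 with $d\alpha+\frac12[\alpha,\alpha]=0$. The \textbf{germ} $\hat\Gc^\alpha$ is the Lie algebra $\hat\Gc$ with differential $d_\alpha=d+[\alpha,-]$.
\end{Df}

The gauge group $\exp(\hat\Gc^0)$ acts on points by $g\cdot\alpha=g\alpha g^{-1}-(dg)g^{-1}$, computed in the completed enveloping algebra. Conjugation by $g$ identifies the germs at $\alpha$ and $g\cdot\alpha$.

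Let $N$ be the derivation that multiplies $\Gc_w$ by $w$. Applying $N$ to the Maurer-Cartan equation gives $d_\alpha(N\alpha)=0$. We call $[N\alpha]\in H^1(\hat\Gc^\alpha)$ the \textbf{Euler class}.

\begin{Lm}\label{Lm:euler}
The following conditions on a point $\alpha$ are equivalent. If they hold, we call $\alpha$ \textbf{essential}.
\begin{enumerate}
\item It is not gauge equivalent to $0$.
\item It is gauge equivalent to a non-zero point whose lowest weight component is not a coboundary in $\Gc$.
\item Its Euler class is non-zero.
\end{enumerate}
\end{Lm}
\begin{Pf}
With $\eta=(Ng)g^{-1}\in\hat\Gc^0$ one has $N(g\cdot\alpha)=g(N\alpha)g^{-1}-d_{g\cdot\alpha}\eta$. So the Euler class is gauge invariant, and (iii) implies (i).

If the lowest component is $\alpha_w=d\lambda$ with $\lambda\in\Gc_w$, then $e^\lambda\cdot\alpha$ vanishes in weights $\leq w$. If this step can be repeated indefinitely, the product of the gauges converges and takes $\alpha$ to $0$. Thus (i) implies (ii).

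Finally, let $\alpha_w$ be the lowest component of $\alpha$. If $N\alpha=d_\alpha\lambda$, then $w\alpha_w=d\lambda_w$. Thus (ii) implies (iii).
\end{Pf}

A weight preserving quasi isomorphism of cones induces quasi isomorphisms of germs, by the weight filtration, and it preserves Euler classes. The statement on germs also holds for weight preserving $L_\infty$ quasi isomorphisms of positively weight graded $L_\infty$-algebras \cite[Section 4.3]{vdL}.

\subsection{The Deformation Complex}

For an operad $O$ put
\[
\Tot O=\bigoplus_{n\geq2}O(n)_{S_n},\qquad p\circ q=\sum_ip\circ_iq .
\]
This is a dg pre-Lie algebra (Kapranov and Manin \cite{KM}). It is a cone if arity $n$ has weight $n-1$. The brace $p\{q_1,\dots,q_m\}$ is the sum of all insertions of the $q_j$ into distinct inputs of $p$.

Let $Q$ be 1-reduced, and let $\Omega A\to Q$ be a resolution with $A$ a 1-reduced cooperad. Let $P^A(n)=\Hom(A(n),P(n))$ be the convolution operad. The norm map identifies the completion of $\Tot P^A$ with the convolution Lie algebra $\prod_{n\geq2}\Hom_{S_n}(A(n),P(n))$. Its points are therefore the operad maps $\Omega A\to P$. So a map $f:Q\to P$ gives a point $\alpha$. The \textbf{deformation complex} $L(f)$ is the germ at $\alpha$. Including the factor $n=1$, which is $P(1)$, gives a larger dg Lie algebra $L^+(f)$.

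\begin{Tm}[van der Laan {\cite[Section 5]{vdL}}]
Up to quasi isomorphism of $L_\infty$-algebras, $L(f)$ does not depend on the resolution.
\end{Tm}

We call $f$ \textbf{essential} if $\alpha$ is essential, and \textbf{null} otherwise. This does not depend on $A$, since the quasi isomorphism $A\to BQ$ induces a quasi isomorphism of cones. Gauge equivalence is homotopy of operad maps (Dolgushev and Rogers \cite[Section 5]{DR}). So null means homotopic to the map that vanishes in arities $\geq2$. We do not use this interpretation in proofs.

Let $K$ be the Koszul dual cooperad of $\Lie$, and let $L_\infty=\Omega K$. Each $K(n)$, $n\geq1$, is one dimensional, and $P\mapsto P^K$ is an operadic suspension. In particular it is invertible. \emph{So a map $L_\infty\to P$ is the same as an operad $O=P^K$ with a point of $\Tot O$, and its deformation complex is the germ at that point.}

\section{The Operad of a Cone}

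This section associates an operad $F(\Gc)$ to a cone $\Gc$. The cohomology of $\Tot F(\Gc)$ is usually much larger than that of $\Gc$. We show that the difference disappears on twisting by any essential point.

\subsection{Construction}

Put $W=s\bar C(\Gc)$, which is graded by positive weights. The cobar differential has a linear part $\pd_1:W\to W$ and a quadratic part
\[
\pd_2=-(s\otimes s)\bar\Delta s^{-1}:W\to W\otimes W,\qquad \pd_2y=\sum y'\otimes y''.
\]
Since the reduced coproduct $\bar\Delta$ is cocommutative, $\pd_2y$ is graded \emph{antisymmetric}.

Let $\cL=\cL(\Gc)$, $\cP$ and $\cU$ be the free Lie, pre-Lie and unital associative algebras on $W$. Each carries the differential
\[
\pd y=\pd_1y+\tfrac12\sum[y',y''].
\]
The quadratic term is $\sum y'\circ y''$ in $\cP$ and $\sum y'y''$ in $\cU$. A point $\alpha$ of $\Gc$ gives a group-like cocycle $\exp(s^{-1}\alpha)$ in the completion of $C(\Gc)$. Hence
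\[
a=s\bigl(\exp(s^{-1}\alpha)-1\bigr)\in\prod_wW_w
\]
is a point of $\cL$. The counit maps it to $\alpha$.

Let $F(\Gc)$ be the free operad with generators $W_{n-1}$ in arity $n\geq2$, on which $S_n$ acts trivially. It is 1-reduced. Define the \textbf{excess} of a vertex $v$ of a tree in $\cP$, with $m$ children and a label of weight $w$, by
\[
e(v)=m-1-w.
\]
Let $J\subset\cP$ be spanned by the trees that have a vertex of positive excess.

\begin{Lm}\label{Lm:F}
The pre-Lie map $\cP\to\Tot F(\Gc)$ that is the identity on $W$ is surjective with kernel $J$. There is a unique differential on $F(\Gc)$ that makes it a chain map.
\end{Lm}
\begin{Pf}
The space $\Tot F(\Gc)$ is the space of trees with unlabelled legs, in which a vertex of weight $w$ has $w+1$ inputs. Deleting the legs identifies these with the trees that have no vertex of positive excess. The map sends $y\{T_1,\dots,T_m\}$ to zero if $m>w+1$. Otherwise it sends it to $(w+1)!/(w+1-m)!$ times the result of grafting the images of the $T_i$ on $m$ inputs of $y$. The first claim follows by induction.

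A generator $y$ is invariant. So $dy$ must be the invariant element whose class in the coinvariants is the image of $\pd y$. This defines a derivation $d$ of $F(\Gc)$ compatible with $\pd$. The element $d^2y$ is invariant and has class zero, so it vanishes.
\end{Pf}

\subsection{Adjoining a Vertex of Weight Zero}

Let $\cR$ be the free pre-Lie algebra on $W$ and one more generator $o$, of degree 1 and weight 0. Give it the cobar differential of the full coproduct of $C(\Gc)$, where $o=s1$:
\[
do=-o\circ o,\qquad dy=\pd y-[o,y]\quad(y\in W).
\]
Let $\hat\cR$ be the product of its components over all weights and all numbers of $o$-vertices. The element $b=o+a$ satisfies $db=-b\circ b$. Write $\hat\cR^b$ for the twist by $b$.

For $\ell\in\hat\cL$ we have $d\ell=\pd\ell-[o,\ell]$, so $d\ell+[b,\ell]=\pd\ell+[a,\ell]$. Thus there are maps of dg Lie algebras
\begin{equation}\label{eq:chain}
\hat\cL^a\longrightarrow\hat\cR^b\xrightarrow{\ o\mapsto0\ }\hat\cP^a\longrightarrow(\hat\cP/\hat J)^a .
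\end{equation}
Their composite is induced by $\cL\to\Tot F(\Gc)$.

\begin{Lm}\label{Lm:first}
The first map in (\ref{eq:chain}) is a quasi isomorphism.
\end{Lm}
\begin{Pf}
The substitutions $o\mapsto o+a$ and $o\mapsto o-a$ do not lower the sum of the weight and the number of $o$-vertices. So they are mutually inverse automorphisms of the graded algebra $\hat\cR$, and we may take $b$ and $W$ as generators. Then
\[
db=-b\circ b,\qquad dy=\pd y+[a,y]-[b,y].
\]
Filter by the number $r$ of vertices labelled by $W$ in these generators. The filtration is complete, because $r$ is at most the weight. The quadratic part of $\pd y$ and the term $[a,y]$ raise $r$. So the $r$-th graded piece is
\[
\prod_{j,w}\Tw(r)^j\otimes_{S_r}(W^{\otimes r})_w,
\]
with the differentials of $\Tw(r)$ and of $(W,\pd_1)$. The $r$-th graded piece of $\hat\cL^a$ is the subcomplex given by $\Lie(r)$.

By Theorem \ref{Tm:DK}, the complex $\Tw(r)/\Lie(r)$ has an equivariant contraction. It lowers $j$ by one and anticommutes with $\pd_1$. It therefore contracts the quotient of the products.
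\end{Pf}

\subsection{Erasing Unary Vertices}

From now on $\alpha$ is essential. This is used through the following lemma only. Let $\eps:\cU\to k$ be the augmentation.

\begin{Lm}\label{Lm:z}
There is a linear form $z:\cU\to k$ of degree $-1$, vanishing above some weight $w_0$, such that $z(\pd u+au)=\eps(u)$ for all $u\in\cU$.
\end{Lm}
\begin{Pf}
The point $a$ is not gauge trivial, since its image $\alpha$ is not. By Lemma \ref{Lm:euler} there is a gauge $g$ such that the lowest component $a'_{w_0}$ of $a'=g\cdot a$ is not a coboundary in $\cL$. By the Poincar\'e-Birkhoff-Witt theorem $\cL$ is a direct summand of the complex $\cU$. So $a'_{w_0}$ is not a coboundary in $\cU$ either.

Choose a form $z'$, supported in weight $w_0$ and degree 1, that kills coboundaries and has $z'(a'_{w_0})=1$. Then $z'(\pd u+a'u)=\eps(u)$. Since $(\pd+a')(gu)=g(\pd u+au)$, the form $z(u)=z'(gu)$ has the required properties.
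\end{Pf}

The differential of $\hat\cP^a$ is the sum of four operations on trees.
\begin{itemize}
\item[(a)] Apply $\pd_1$ to a label.
\item[(b)] Split a vertex $u$ with label $y\in W$ into a vertex $u'$ with label $y'$ and a child $u''$ of $u'$ with label $y''$. The children of $u$ are distributed over $u'$ and $u''$ in all ways.
\item[(c)] Graft a new leaf with label $a$ on a vertex, with a minus sign.
\item[(d)] Add a new root with label $a$.
\end{itemize}
In (c) and (d) we place $a$ as the first tensor factor. All further signs then come from the Koszul rule.

We filter the kernels of the last two maps in (\ref{eq:chain}) by a number $\delta(T)=\sum_v\delta(v)$, where $v$ runs over the vertices of the tree $T$.

\emph{Case I.} On $\hat\cR^b$, with the generators $o$ and $W$, put $\delta(v)=1$ if $v$ is labelled $o$, and $\delta(v)=0$ otherwise. The terms of the differential that preserve $\delta$ are (a)--(d), where (a) and (b) apply only to labels in $W$. All other terms raise $\delta$.

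\emph{Case II.} On $\hat\cP^a$ put $\delta(v)=\max(0,e(v))$. In (b) we have $e(u')+e(u'')=e(u)$, so $\delta(u')+\delta(u'')\geq\delta(u)$. The other operations do not lower $\delta$ either.

In both cases the kernel is the part where $\delta\geq1$, and the filtration is complete. Let $G_m$ be its $m$-th graded piece. The differential $D$ of $G_m$ consists of the terms of (a)--(d) that preserve $\delta$.

\begin{Lm}\label{Lm:erase}
In both cases $G_m$ is acyclic for $m\geq1$.
\end{Lm}
\begin{Pf}
Call a vertex \emph{erasable} if it has exactly one child and its label lies in $W$. Erasable vertices have $\delta=0$, and so do leaves labelled by $W$.

Let $v$ be a vertex of $T$. Let $S$ be a set, possibly empty, of erasable vertices strictly below $v$ on the path from the root to $v$. Let $y_S\in\cU$ be the product of their labels, read upwards. Let $T\setminus S$ be the tree obtained by erasing them, each erased vertex being replaced by its child. The remaining vertices keep their labels and their numbers of children, so they keep their values of $\delta$. Define
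\[
E(T)=\sum_{(v,S)}\pm\,\delta(v)\;y_S\otimes(T\setminus S),
\]
where the sign is the Koszul sign of the permutation of labels. We claim that
\begin{equation}\label{eq:E}
ED=\bigl((\pd+a)\otimes1+1\otimes D\bigr)E,
\end{equation}
where $a$ acts by left multiplication. We go through the terms $(v,S)$ of $E(DT)$ with $\delta(v)>0$.

Operation (a) commutes with $E$. In (d) the new root is erasable and lies below every other vertex. The terms in which $S$ contains it give $(a\otimes1)E$. The others give part (d) of $(1\otimes D)E$.

In (c), let the leaf be grafted on $u$. The leaf is not $v$ and does not lie in $S$. The vertex $u$ does not lie in $S$ either: if it has just one child after the grafting, then the only vertex above it is the new leaf. No value $\delta(v)$ has changed. So these terms give part (c) of $(1\otimes D)E$.

In (b) we have $\delta(u')+\delta(u'')=\delta(u)$. There are three possibilities.

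\emph{The set $S$ contains neither $u'$ nor $u''$.} These terms give part (b) of $(1\otimes D)E$. The terms with $v=u'$ and $v=u''$ add up to the term with $v=u$, by the equality just stated.

\emph{The set $S$ contains both.} Then $u$ is erasable and lies below $v$. These terms replace its letter $y$ by $\sum y'y''$. They give the quadratic part of $(\pd\otimes1)E$.

\emph{The set $S$ contains exactly one of them.} We show that these terms cancel. First, $v=u''$ is impossible. In Case I we have $\delta(u'')=0$. In Case II the vertex $u'$ would be erasable, so that $e(u'')>e(u)$. Together with $\delta(u'')>0$ this gives $\delta(u'')>\delta(u)$, and the term does not occur in $D$.

So $v$ is a vertex of $T$ strictly above $u$. Let $c$ be the child of $u$ on the path to $v$. If $u'\in S$, then all children of $u$ have gone to $u''$. If $u''\in S$, then $c$ alone has gone to $u''$. Either way one new vertex is erased, and the other has as many children as $u$. Exchanging the two labels matches the terms of the first kind with those of the second. It preserves $\delta$, the resulting tree, and the position of the erased letter in $y_S$. Since $\pd_2y$ is antisymmetric, the two sums cancel. This proves (\ref{eq:E}).

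Put $H=(z\otimes1)E$. This operator lowers weights by at most $w_0$, so it is defined on the product $G_m$. By (\ref{eq:E}) and Lemma \ref{Lm:z},
\[
HD+DH=(\eps\otimes1)E=m\cdot\mathrm{id}.
\]
Since $m$ is invertible in $k$, the complex $G_m$ is acyclic.
\end{Pf}

\begin{Tm}\label{Tm:local}
Let $\Gc$ be a cone. The natural maps of cones
\[
\Gc\longleftarrow\cL(\Gc)\longrightarrow\Tot F(\Gc)
\]
induce quasi isomorphisms of germs for every essential point $\alpha$ of $\Gc$. The corresponding point $a$ of $\Tot F(\Gc)$ is essential.
\end{Tm}
\begin{Pf}
The left map is a weight preserving quasi isomorphism. By Lemma \ref{Lm:F}, the right map induces the composite (\ref{eq:chain}) on germs. The first map there is a quasi isomorphism by Lemma \ref{Lm:first}. The other two are surjective, and their kernels are acyclic by Lemma \ref{Lm:erase}. Both maps of cones preserve the Euler class, which therefore remains non-zero.
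\end{Pf}

\section{Auxiliary Results}

This section treats pre-Lie algebras, complete $L_\infty$-algebras and semidirect products. Its three parts do not depend on each other or on Section 3.

\subsection{Total Spaces of Operads}

Call a dg pre-Lie algebra $A=\bigoplus_{w\geq1}A_w$, graded by weights, \textbf{admissible} if
\[
a\{b_1,\dots,b_m\}=0\qquad\text{whenever }a\in A_w\text{ and }m>w+1 .
\]

\begin{Pp}\label{Pp:adm}
A weight graded dg pre-Lie algebra is isomorphic to $\Tot O$ for some operad $O$ if and only if it is admissible. The operad can be taken 1-reduced.
\end{Pp}
\begin{Pf}
The condition is necessary, because an operation of weight $w$ has $w+1$ inputs.

Conversely, put $M=kx\oplus A$, where $x$ is a cocycle of degree and weight 0. For $b\in A$ define $\rho_b:M\to M$ by $\rho_b(x)=b$ and $\rho_b(a)=(-1)^{|a||b|}a\circ b$. For $n\geq2$ let $O(n)$ consist of the maps $p:M^{\otimes n}\to M$ that raise weights by $n-1$ and satisfy
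\begin{equation}\label{eq:der}
\rho_b\,p=(-1)^{|b||p|}\sum_ip\circ_i\rho_b\qquad\text{for all }b\in A.
\end{equation}
Since $[d,\rho_b]=\rho_{db}$, these spaces and the identity form a 1-reduced dg suboperad of $\End_M$. By (\ref{eq:der}), evaluation $\ev(p)=p(x,\dots,x)$ is a map of dg pre-Lie algebras $\Tot O\to A$.

Represent a coinvariant by a symmetric $p$. For $m<n$, evaluate (\ref{eq:der}) at $(b_1,\dots,b_m,x,\dots,x)$. This expresses $(n-m)\,p(b_1,\dots,b_m,b,x,\dots,x)$ through values of $p$ with only $m$ arguments in $A$. By induction $\ev(p)$ determines $p$, so $\ev$ is injective.

For $a\in A_{n-1}$ define a symmetric map by
\[
p(b_1,\dots,b_m,x,\dots,x)=\frac{(n-m)!}{n!}\,a\{b_1,\dots,b_m\}.
\]
At such arguments, (\ref{eq:der}) is the recursion (\ref{eq:brace}) if $m<n$. If $m=n$ it is the equation $a\{b_1,\dots,b_n,b\}=0$. So $p\in O(n)$ and $\ev(p)=a$.
\end{Pf}

\subsection{Complete $L_\infty$-Algebras}

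An $L_\infty$-algebra $\Gg$ is \textbf{complete} if it has a filtration $\Gg=F^1\supset F^2\supset\cdots$ with $\Gg=\lim\Gg/F^w$ and $l_n(F^{w_1},\dots,F^{w_n})\subset F^{w_1+\dots+w_n}$. Nilpotent dg Lie algebras are examples.

\begin{Pp}\label{Pp:rees}
If $\Gg$ is complete, then $\Gg\oplus\Ge$ is quasi isomorphic to the germ of a cone at an essential point.
\end{Pp}
\begin{Pf}
We use symmetric brackets of degree 1 on $Y=s^{-1}\Gg$. Split the filtration as $Y=\prod_wY_w$. Write $l_n=\sum_{j\geq0}l_n^{(j)}$, where $l_n^{(j)}$ raises the total weight by $j$. Let $\tau$ have degree 0 and weight 1.

Consider $L_\infty$-structures $(m_n)$ on $k\tau\oplus Y$ that take values in $Y$ and vanish on $(\tau,\dots,\tau)$. They correspond to $k[[t]]$-linear $L_\infty$-structures on $Y[[t]]$, with brackets $\sum_j\frac{t^j}{j!}m_{j+n}(\tau^j,y_1,\dots,y_n)$. Take the structure that corresponds to
\[
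l_n^t=\sum_jt^jl_n^{(j)}.
\]
Its $L_\infty$-identities are the homogeneous components of those of $\Gg$. It preserves weights, so it is the completion of a positively weight graded $L_\infty$-algebra $\mathfrak r$. The element $\tau$ solves the Maurer-Cartan equation and is not a coboundary.

Twisting by $\tau$ replaces $t$ by $1+t$. If $N$ is the weight operator of $Y$, then
\[
l_n^{1+t}\circ\bigl((1+t)^N\bigr)^{\otimes n}=(1+t)^N\circ l_n .
\]
So the twisted family is isomorphic to the constant one. This gives an $L_\infty$-isomorphism $\Gg\oplus\Ge\to\hat{\mathfrak r}^\tau$. Its non-zero components are $\tau\mapsto\tau$ and $(\tau^j,y)\mapsto j!\binom Njy$.

Finally pass to the cone $\cL(\mathfrak r)$. This preserves the germ up to quasi isomorphism. The weight 1 component of the image of $\tau$ is not a coboundary, so this image is essential.
\end{Pf}

\subsection{Semidirect Products}

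Let $\Gg$ be any dg Lie algebra, with enveloping algebra $U$. Let $\Lie\rtimes\Gg$ be the operad of dg Lie algebras on which $\Gg$ acts by derivations. Its arity $n$ part is $\Lie(n)\otimes U^{\otimes n}$, and it receives the map $L_\infty\to\Lie\to\Lie\rtimes\Gg$. For an operad $P$ under $L_\infty$ we write $L^+(P)$ for $L^+(L_\infty\to P)$.

\begin{Lm}\label{Lm:prim}
The inclusion $\Gg\subset U$ defines a quasi isomorphism of dg Lie algebras $\Gg\to L^+(\Lie\rtimes\Gg)$.
\end{Lm}
\begin{Pf}
It is a map of dg Lie algebras, because $\Gg$ acts by derivations of the bracket.

Let $x$ have degree 1. Up to a shift, $L^+(P)$ is the product of the arity $n\geq1$ parts of the free $P$-algebra on $x$. In our case this algebra is the free Lie algebra $\Gl$ on $U\otimes x$. Up to an overall sign, the twisting part of the differential is $\beta=\theta+[x,-]$. Here $\theta$ is the $U$-linear derivation with $\theta x=-\frac12[x,x]$. So $\beta$ is the derivation with
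\[
\beta(ux)=[x,ux]-\tfrac12\sum\pm[u'x,u''x],\qquad\Delta u=\sum u'\otimes u''.
\]
It raises $n$ by one and involves only the coalgebra $U$. Symmetrization identifies this dg coalgebra with $\Sym(\Gg)$. Hence our complex has the form
\[
\prod_n\bigoplus_rX^n(r)\otimes_{S_r}\Gg^{\otimes r},
\]
for complexes $(X^\bullet(r),\beta)$ of $S_r$-modules that do not depend on $\Gg$.

To find their cohomology, take $\Gg$ with zero differential and consider the direct sum $(\Gl,\beta)$. Its enveloping algebra is the unnormalized cobar complex of $\Sym(\Gg)$. The cohomology algebra of that complex is $\Sym(\Gg\otimes x)$, by Koszul duality of symmetric and exterior algebras. Enveloping algebras commute with cohomology (Quillen \cite[Appendix B]{Qu}), so $H(\Gl)=\Gg\otimes x$.

Thus the only cohomology of the $X^\bullet(r)$ is $X^1(1)=k$, which gives the inclusion of $\Gg$. The quotients by it have equivariant contractions. These lower $n$ by exactly one and anticommute with the differential of $\Gg$. So they contract the quotient of the product by $\Gg$.
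\end{Pf}

Put $C=C(\Gg)$. Let $K\otimes C$ be the cooperad with components $K(n)\otimes C$, whose decompositions are those of $K$ tensored with the coproduct of $C$. Put $\Phi(\Gg)=\Omega(K\otimes C)$. This is an operad under $L_\infty$.

The convolution Lie algebra of $K\otimes C$ and $P$ is $\Hom(C,\prod_{n\geq1}\Hom_{S_n}(K(n),P(n)))$. Its Maurer-Cartan elements that send $1\in C$ to $\alpha$ are the twisting morphisms $\bar C\to L^+(P)$. So there is a natural bijection
\begin{equation}\label{eq:adj}
\Hom_{L_\infty/}(\Phi(\Gg),P)\cong\Hom_{\mathrm{dgLie}}(\cL(\Gg),L^+(P)).
\end{equation}
Let $\pi:\Phi(\Gg)\to\Lie\rtimes\Gg$ correspond to the composite $\cL(\Gg)\to\Gg\to L^+(\Lie\rtimes\Gg)$.

\begin{Lm}\label{Lm:pi}
The map $\pi$ is a quasi isomorphism of operads.
\end{Lm}
\begin{Pf}
The map sends $K(2)\otimes1$ to the bracket, $K(1)\otimes s^{-1}\Gg$ to $\Gg$, and the other generators to zero. Filter both operads increasingly by polynomial degree in $\Gg$. The associated graded map is the map $\pi$ for $\Gg$ with zero bracket. In that case $\pi$ is a map of Schur functors of the complex $\Gg$. So we may assume that $\Gg$ is abelian and concentrated in degree 0.

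Then $K\otimes C$ and $\Lie\rtimes\Gg$ are connected for the grading by polynomial degree plus arity minus one. For connected weight graded objects, \cite[Theorem 6.6.1]{LV} says that $\pi$ is a quasi isomorphism if and only if the twisted composite product has the cohomology of the unit collection. This product is
\[
(\Lie\rtimes\Gg)\circ(K\otimes C)=\Lie\circ(U\otimes C\otimes K).
\]
Filter it by the arity of the outer factor $\Lie$. The filtration is finite in each total arity. The associated graded differential is the Koszul differential of $U\otimes C$, whose cohomology is $k$. So the part of positive polynomial degree is acyclic. The part of polynomial degree 0 is the Koszul complex $\Lie\circ K$, which has the required cohomology.
\end{Pf}

\section{The Range of the Deformation Complex}

This section proves the main results. We treat essential maps, then null maps, and finally the complex $L^+$.

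\subsection{Essential Maps}

Consider the category of cones with an essential point, and the category of 1-reduced operads with an essential map from $L_\infty$. Morphisms preserve these data. In both categories, call a morphism a weak equivalence if it induces a quasi isomorphism of germs.

\begin{Tm}\label{Tm:main}
For an $L_\infty$-algebra $\Gh$ the following are equivalent.
\begin{enumerate}
\item $\Gh\simeq L(f)$ for an essential map $f:Q\to P$ with $Q$ 1-reduced.
\item $\Gh$ is quasi isomorphic to the germ of a cone at an essential point.
\item $\Gh\simeq L(f)$ for an essential map $f:L_\infty\to P$ with $P$ 1-reduced.
\end{enumerate}
Moreover $P\mapsto\Tot P^K$ is a homotopy equivalence between the two categories above.
\end{Tm}
\begin{Pf}
By the definitions, (iii) implies (i) and (i) implies (ii). Theorem \ref{Tm:local} shows that (ii) implies (iii), with $P^K=F(\Gc)$.

For the last statement we work with $O=P^K$. Theorem \ref{Tm:local} joins $\Tot F$ to the identity by natural weak equivalences. In particular $F$ preserves weak equivalences.

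Define $F(\Tot O)\to O$ by sending a generator to the invariant element that represents its image under the counit $\cL(\Tot O)\to\Tot O$. Generators and their differentials are invariant, so compatibility with $d$ can be checked in the coinvariants. There it holds because the counit is a chain map. The composite
\[
\cL(\Tot O)\to\Tot F(\Tot O)\to\Tot O
\]
is the counit. Both the counit and the first map are weak equivalences. Hence so is $F(\Tot O)\to O$.
\end{Pf}

\begin{Rm}
If every $\Gc_w$ is finite dimensional, then so is every $F(\Gc)(n)$. In that case $F(\Gc)$ is the convolution operad of its dual cooperad and $\End_k$. So each essential germ of $\Gc$ is the deformation complex of a one dimensional algebra over a 1-reduced operad.
\end{Rm}

\begin{Cr}\label{Cr:complete}
For every complete $L_\infty$-algebra $\Gg$ there is an essential map $f:L_\infty\to P$ of 1-reduced operads with $L(f)\simeq\Gg\oplus\Ge$.
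\end{Cr}
\begin{Pf}
Combine Proposition \ref{Pp:rees} and Theorem \ref{Tm:main}.
\end{Pf}

If $Q$ and $P$ are concentrated in degree 0, then $L(f)$ has cohomology in positive degrees only. For $L_\infty$-algebras with this property the criterion can be stated without cones.

\begin{Cr}
Suppose that $H^i(\Gh)=0$ for $i\leq0$. Then $\Gh$ satisfies the conditions of Theorem \ref{Tm:main} if and only if $\Gh\simeq\Gg\oplus\Ge$ for some $L_\infty$-algebra $\Gg$.
\end{Cr}
\begin{Pf}
A dg Lie algebra with cohomology in positive degrees receives a quasi isomorphism from one concentrated in positive degrees: apply $\cL$ to its minimal $L_\infty$-model. A dg Lie algebra in positive degrees is complete for the filtration by degree. So the condition is sufficient, by Corollary \ref{Cr:complete}.

Conversely, let $\Gh=\hat\Gc^\alpha$ with $\alpha$ essential. Let $\Gm$ be the twist of $kN\ltimes\hat\Gc$ by $\alpha$, and let $\chi:\Gm\to k$ be the coefficient of $N$. We have $d_\alpha N=-N\alpha$, and the Euler class is non-zero. So $H^i(\Gm)=0$ for $i\leq0$.

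Let $\Gm'$ be the graded Lie algebra $\Gm\oplus\Ge$ with differential $y\mapsto d_\alpha y+\chi(y)e$ on $\Gm$, where $e$ spans $\Ge$. The inclusion $\Gh\to\Gm'$ has the acyclic quotient $kN\to ke$. Choose a quasi isomorphism $\Gg\to\Gm$ with $\Gg$ in positive degrees. Then $\chi$ vanishes on $\Gg$, and we get a quasi isomorphism $\Gg\oplus\Ge\to\Gm'$.
\end{Pf}

\begin{Ex}
In general an essential germ has no factor $\Ge$. Let $\Gc$ have zero differential and a basis $p,q,\alpha$, of degrees $0,1,1$ and weights $1,1,2$. Let $[p,q]=\alpha$ be the only bracket. The point $\alpha$ is essential, and the germ there is $\Gc$ itself. Its centre lies in its commutator ideal, so it has no abelian factor.
\end{Ex}

\begin{Rm}\label{Rm:nonred}
Up to the line $\Ge$, sources that are not 1-reduced give nothing new. Any operad $Q$ has a quasi free resolution on a well ordered sum $V=\bigoplus V_i$ of finite dimensional representations of symmetric groups, where $dV_i$ involves earlier summands only. The deformation complex consists of the equivariant maps $V\to P$ \cite{vdL,MV}. Apart from the differential of $P$, its bracket $l_n(\phi_1,\dots,\phi_n)(v)$ applies the $\phi_j$ to distinct vertices of the trees in $dv$, and $f$ to the other vertices.

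Choose integers $w_i\geq1$ recursively, with $w_i$ at least the sum of these integers over the vertices of any tree in $dV_i$. Let $F^w$ consist of the maps that vanish on all $V_i$ with $w_i<w$. This filtration makes the deformation complex complete, so Corollary \ref{Cr:complete} applies to it.
\end{Rm}

\subsection{Null Maps}

\begin{Tm}\label{Tm:null}
An $L_\infty$-algebra is quasi isomorphic to $L(f)$ for a null map $f$ with 1-reduced source if and only if it is quasi isomorphic to the completed commutator Lie algebra of an admissible dg pre-Lie algebra. Again the source can be taken to be $L_\infty$.
\end{Tm}
\begin{Pf}
If $f$ is null, a gauge identifies $L(f)$ with the untwisted completion of $\Tot P^A$, and $\Tot P^A$ is admissible. Conversely, an admissible algebra is some $\Tot O$ by Proposition \ref{Pp:adm}. Take the point $0$.
\end{Pf}

\begin{Cr}\label{Cr:bounded}
Every germ of a cone with bounded weights, including the germ at the vertex, is isomorphic to $L(f)$ for some $f:L_\infty\to P$.
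\end{Cr}
\begin{Pf}
The formula $a\circ b=N^{-1}[Na,b]$ defines a dg pre-Lie product whose commutator is the given bracket. Suppose that the weights are at most $r$. Then all braces $a\{b_1,\dots,b_m\}$ with $m\geq r$ vanish. Multiply all weights by $r$. This does not change the germs, and it makes the product admissible. Now apply Proposition \ref{Pp:adm}.
\end{Pf}

Suppose that $\Gh\simeq L(f)$ with $Q$ 1-reduced, and that $H^1(\Gh)=0$. Then the Euler class vanishes, so $f$ is null. Hence the graded Lie algebra $H(\Gh)$ is the completion of the admissible pre-Lie algebra $\Tot H(P^A)$. The next two examples use this.

\begin{Ex}
A finite dimensional Lie algebra in degree 0 is quasi isomorphic to some $L(f)$ with 1-reduced source if and only if it admits a grading by positive integers. Necessity was just shown, and sufficiency is Corollary \ref{Cr:bounded}. Dixmier and Lister \cite{DL} found a nilpotent Lie algebra all of whose derivations are nilpotent. It has no such grading. So the line $\Ge$ cannot be omitted from Corollary \ref{Cr:complete}, even if null maps are allowed.
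\end{Ex}

\begin{Ex}\label{Ex:vertex}
Theorem \ref{Tm:main} does not extend to the vertex. Let $\Gh=ka\oplus k[[t]]$, with $a$ in degree 0 and $k[[t]]$ an abelian ideal in degree 2. Put $[a,\phi]=t\phi$ and $d=0$. This is the germ at the vertex of a cone in which $a$ has weight 1 and $t^j$ has weight $j+1$. We claim that it is not quasi isomorphic to any $L(f)$ with 1-reduced source.

Otherwise $\Gh$ is the completion of an admissible pre-Lie algebra, possibly with different weights. Its degree 0 part is a line. So $a$ is homogeneous, and $a\circ a=0$ for reasons of weight. Put $R(y)=y\circ a$. By (\ref{eq:brace}) we have $R^jy=y\{a,\dots,a\}$, with $j$ arguments. So a power of $R$ kills each homogeneous element.

Take a homogeneous $y_0\neq0$ of degree 2, and put $y_{j+1}=[y_j,a]$. The pre-Lie identity gives $a\circ y_{j+1}=R(a\circ y_j)$. By induction,
\[
y_j=R^jy_0-jR^{j-1}(a\circ y_0).
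\]
Thus $y_j=0$ for large $j$. But $y_j=(-t)^jy_0\neq0$, a contradiction.
\end{Ex}

\subsection{Including Unary Operations}

Call a map of operads under $L_\infty$ a weak equivalence if it induces a quasi isomorphism on $L^+$. Quasi isomorphisms of operads are weak equivalences, by the arity filtration.

\begin{Tm}\label{Tm:plus}
The functor $L^+$ is a homotopy equivalence from operads under $L_\infty$, with these weak equivalences, to dg Lie algebras, with quasi isomorphisms. An inverse is $\Gg\mapsto\Lie\rtimes\Gg$. In particular every $L_\infty$-algebra is quasi isomorphic to $L^+(P)$ for some $P$.
\end{Tm}
\begin{Pf}
Lemma \ref{Lm:prim} gives a natural quasi isomorphism $\Gg\to L^+(\Lie\rtimes\Gg)$. It also shows that $\Lie\rtimes-$ preserves weak equivalences.

Let $\eta:\cL(\Gg)\to L^+(\Phi(\Gg))$ correspond to the identity under (\ref{eq:adj}). The composite $L^+(\pi)\eta$ is a quasi isomorphism by Lemma \ref{Lm:prim}. The map $L^+(\pi)$ is one by Lemma \ref{Lm:pi}. Hence so is $\eta$.

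Now take $\Gg=L^+(P)$, and let $\kappa:\Phi(\Gg)\to P$ correspond to the counit $\cL(\Gg)\to\Gg$. Then $L^+(\kappa)\eta$ is the counit, so $\kappa$ is a weak equivalence. Therefore
\[
P\xleftarrow{\ \kappa\ }\Phi(L^+(P))\xrightarrow{\ \pi\ }\Lie\rtimes L^+(P)
\]
is a zigzag of natural weak equivalences.
\end{Pf}

\begin{Rm}
Theorems \ref{Tm:main} and \ref{Tm:null} determine the range of $L$ under the hypotheses of \cite{vdL}, and Example \ref{Ex:vertex} shows that the two cases really differ. For sources that are not 1-reduced we have determined the range of $L$ only up to the line $\Ge$ (Remark \ref{Rm:nonred}). All proofs use characteristic 0.
\end{Rm}

\end{document}
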